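\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\renewcommand{\epsilon}{\varepsilon}
\begin{document}

\title{Preferential attachment with heavy-tailed fitness:\\ The winner takes it all}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the network model of Bianconi and Barab\'asi a vertex attracts edges in proportion to the product of its \emph{degree} and its \emph{fitness}. For a large class of heavy-tailed fitness distributions we find a necessary and sufficient condition under which, with high probability, one vertex holds all but a vanishing proportion of the edges. The condition holds for every Pareto and every lognormal distribution, so the model does have a winner-takes-all phase. For power-law tails we determine the age and the fitness of the winner, which is not the fittest vertex. At the threshold we obtain the joint limit law of the largest degrees.
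\end{abstract}

\section{Introduction}

The preferential attachment tree of Bianconi and Barab\'asi~\cite{BB1} is a model of a growing network whose only parameter is a probability distribution $\mu$ on $(0,\infty)$. The vertices $1,2,\ldots$ carry independent fitnesses $F_1,F_2,\ldots$ with law $\mu$. We write $D_i(n)$ for the number of children of vertex $i$ when the tree has $n$ vertices. The rules are the following.
\begin{itemize}
\item Initially there is only vertex $1$, which is formally given degree one.
\item Vertex $n+1$ becomes a child of vertex $i\le n$ with probability proportional to $F_i\,(1+D_i(n))$.
\end{itemize}
Bianconi and Barab\'asi~\cite{BB2} predicted a \emph{winner-takes-all} phase, in which the fittest vertex holds a positive proportion of all edges. The question of this paper is whether there are fitness distributions for which a single vertex really dominates the network. We recall what is known, beginning with bounded fitness.
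\medskip

If $\mu$ is bounded and has little mass near its supremum, a positive proportion of the edges escapes towards the maximal fitness. This was proved by Borgs, Chayes, Daskalakis and Roch~\cite{BCDR}, see also~\cite{DO}. They asked how these edges are shared among the fit vertices, and at what rate fitter vertices take over. Simulations suggested a hierarchy of macroscopic degrees~\cite{GL10}. However, Dereich, Mailler and M\"orters~\cite{DMM} showed that
$$\frac1n\max_{i\le n}D_i(n)\longrightarrow0\qquad\text{in probability}$$
if the tail of $\mu$ is regularly varying at its supremum. Hence the prediction fails in the setting for which it was made. Further limit theorems for the largest degree are given in~\cite{MMS}. Both \cite{DMM} and \cite{MMS} explicitly leave unbounded fitness aside.
\medskip

If $\mu$ has a heavy tail, the branching process associated with the tree explodes. Iyer~\cite{Iyer}, drawing on~\cite{IL}, gave conditions under which the infinite tree is then locally finite with a unique infinite path. This says that no vertex leads forever, but leaves open how large the leader is at time $n$. Macroscopic degrees are known for other attachment rules, for instance for a rule involving choice~\cite{FJ}, for additive fitness with infinite mean~\cite{LO}, and for the record-driven process in which every vertex attaches to the fittest one present. Even in the last model the largest degree is only about $0.624\,n$ on average~\cite{GL08,GL10}.
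\medskip

We show that in the Bianconi--Barab\'asi tree itself the winner can take it all in the strongest sense. As an example, take the Pareto distribution $\mu((f,\infty))=f^{-\alpha}$, $f\ge1$, with any $\alpha>0$. Theorem~\ref{Th:main} gives
$$\frac1n\max_{i\le n}D_i(n)\longrightarrow1\qquad\text{in probability.}$$
By Theorem~\ref{Th:age} the winner arrived at time $n(\log n)^{-\alpha U}$, where $U$ is asymptotically uniform on $(0,1)$, and its fitness falls short of the record by a factor $(\log n)^{U+o(1)}$. The winner also takes it all for lognormal fitness. Perhaps surprisingly, the phenomenon disappears if the tail is too heavy. If
$$\mu((f,\infty))=\exp\Big(-\frac{\log f}{(\log\log f)^{r}}\Big)\qquad\text{for large }f,$$
then it occurs if and only if $r<1$.
\medskip

Our starting point is an idea that Park, Krug and M\"orters~\cite{PKM} use for a branching process with selection and mutation in discrete generations. The size of a population determines, by an extreme value estimate, the best fitness available in it. A family with this fitness grows almost deterministically, and this in turn controls the later size of the population. In our setting this feedback takes the form of Lemma~\ref{Lem:feedback}, which confines almost all edges to a few vertices of nearly record fitness. The estimates of~\cite{PKM} concern the logarithm of the population size, and at that precision one cannot tell one winner from many. The remaining work is to rule out ties.
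\medskip

Section~\ref{Sec:results} contains the assumptions and the three theorems, and Section~\ref{Sec:heur} explains them informally. Section~\ref{Sec:prep} provides the basic estimates. In Section~\ref{Sec:line} we approximate the successive leaders by a random walk. Theorem~\ref{Th:main} is proved in Section~\ref{Sec:main}, and Theorems~\ref{Th:age} and~\ref{Th:crit} in Section~\ref{Sec:rest}. Section~\ref{Sec:concl} discusses what remains open.

\section{Main results}\label{Sec:results}

\subsection{Tail functions}

We describe $\mu$ by the nondecreasing function
$$g(x):=\inf\{f>0\colon \mu((f,\infty))\le e^{-x}\},\qquad x>0 .$$
If $E$ is standard exponential, then $g(E)$ has law $\mu$, and $g(\log n)$ is the typical value of the largest among $n$ fitnesses. Throughout the paper we assume that there is $x_*$ such that the following holds on $[x_*,\infty)$.
\begin{description}
\item[(A1)] $g$ is twice continuously differentiable with $g'>0$. We put $\alpha(x):=g(x)/g'(x)$.
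\item[(A2)] $x\alpha'(x)/\alpha(x)$ is bounded.
\item[(A3)] $\alpha(x)\le x/(\log x)^4$.
\end{description}
We call $\alpha(x)$ the \emph{local index}, as it equals $-d\log\mu((f,\infty))/d\log f$ at $f=g(x)$. The first two assumptions ask for regularity. The third says that the tail is heavier, by a small margin, than a stretched exponential tail, for which $\alpha(x)$ is proportional to $x$.
\medskip

For Pareto and Fr\'echet distributions the assumptions hold and $\alpha(x)$ converges to the usual tail index. They also hold for lognormal distributions, where $\alpha(x)$ is of order $\sqrt x$, and for the tails $\exp(-(\log f)^p)$ with $p>0$, where $\alpha(x)=px^{1-1/p}$. For the last example of the introduction they hold with $\alpha(x)\sim(\log x)^{-r}$.

\subsection{Statement of theorems}

\begin{theorem}\label{Th:main}
We have
$$\lim_{n\to\infty}\frac1n\max_{i\le n}D_i(n)=1\quad\text{in probability}$$
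if and only if
\begin{equation}\label{Eq:crit}
\lim_{x\to\infty}\alpha(x)\log x=\infty .
\end{equation}
\end{theorem}

The convergence is never almost sure, see Remark~\ref{Rem:as}. Let $I_n$ be the smallest index $i$ that maximises $D_i(n)$. For power-law tails the next theorem gives the number of edges that the winner misses, its time of arrival and its fitness.

\begin{theorem}\label{Th:age}
If $\alpha(x)\to\alpha_\infty\in(0,\infty)$, then, in distribution,
$$\frac1{\log\log n}\Big(\log\frac{n}{n-D_{I_n}(n)},\ \log\frac n{I_n},\ \log\frac{\max_{i\le n}F_i}{F_{I_n}}\Big)\longrightarrow(\alpha_\infty U,\ \alpha_\infty U,\ U),$$
where $U$ is uniformly distributed on $(0,1)$.
\end{theorem}

At the threshold infinitely many vertices share the edges. For $L>0$ let $(X_k)_{k\in\mathbb Z}$ be the points, in increasing order, of a stationary renewal process on $\mathbb R$ whose increment law is that of $L$ plus a standard exponential variable. With independent standard exponential variables $\cE_k$, independent of this process, put $S_k:=\sum_{j\le k}e^{X_j}\cE_j$.

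\begin{theorem}\label{Th:crit}
If $\alpha(x)\log x\to L\in(0,\infty)$, then the decreasing rearrangement of $(D_i(n)/n)_{i\le n}$ converges in distribution, in the space of summable sequences, to the ranked lengths of the intervals into which the points $S_k$ cut $(0,1)$.
\end{theorem}

\section{Heuristic guide to Theorems~\ref{Th:main}--\ref{Th:crit}}\label{Sec:heur}

This section is not used in the proofs. We consider Pareto fitness and run the tree in continuous time, so that the degree of a vertex of fitness $f$ grows like $e^{ft}$. Put $y=\log n$.
\medskip

Suppose that a vertex of fitness $f$ dominates. A child of fitness $f'$ needs time about $y/f'$ to reach a degree comparable to $n$, and meanwhile the degree of its parent grows by the factor $e^{yf/f'}$. The expected number of children that catch up before the parent has degree $N$ is therefore
$$N\int_0^\infty e^{-yf/f'}\,\alpha\,(f')^{-\alpha-1}\,df'=N\,\Gamma(1+\alpha)\,(yf)^{-\alpha}.$$
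Hence the parent is overtaken at a degree of order $(yf)^\alpha$, by a child of fitness $yf/\gamma$, where $\gamma$ has a Gamma distribution with shape $\alpha$. This child is so much faster that everything else is frozen from then on.
\medskip

In~\cite{PKM} the feedback between size and fitness leads to a differential equation. Here it leads to jumps. On the scale $\log n$ the changes of leader form a random walk with steps of size about $\alpha\log y$, and each change takes a time of order one. If the steps are long, then a given $n$ should not be close to a change. This explains~\eqref{Eq:crit} and the uniform law in Theorem~\ref{Th:age}. If the steps remain of order one, former leaders stay visible, as in Theorem~\ref{Th:crit}.
\medskip

If the local index is large, as for lognormal fitness, many children have nearly the same fitness and we do not follow the walk. Instead we use that a single step has fluctuations of order $\sqrt\alpha$, which is already enough to make a tie at a given $n$ unlikely.

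\section{Preparations}\label{Sec:prep}

We abbreviate
$$y:=\log n,\qquad \ell:=\log y,\qquad K:=(\log\lceil y\rceil)^2\sim\ell^2,\qquad a:=\alpha(y).$$
Positive constants $c,C$ do not depend on $n$ and may change from line to line. An event holds \emph{with high probability} (whp) if its probability tends to one as $n\to\infty$. The symbols $O_\P$ and $o_\P$ refer to bounds in probability. By {\bf(A2)},
\begin{equation}\label{Eq:reg}
\alpha(x')/\alpha(x)=1+O(|x'-x|/y)\qquad\text{for }x,x'\in[y/2,2y].
\end{equation}
In particular, $(\log g)'$ lies between $c/a$ and $C/a$ on this interval.
\medskip

\noindent{\bf Definition.}
We use the embedding into continuous time that goes back to~\cite{AK}. In a family tree $\T$ every individual $v$ has independent standard exponential variables $E_v$ and $\xi_v$, and fitness $F_v:=g(E_v)$. The root is born at time zero. The children of $v$ correspond to the points of a Poisson process on $(0,\infty)$ with intensity $\xi_ve^s\,ds$. The child $j$ that corresponds to the point $s_j$ is born at time $\tau_j:=\tau_v+s_j/F_v$. We denote by $\T_v$ the subtree formed by $v$ and its descendants. An individual does not count as its own ancestor or descendant.
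\medskip

Let $Y_v(s)$ be one plus the number of Poisson points of $v$ in $(0,s]$. By Kendall's representation~\cite{Kendall}, $Y_v$ is a Yule process of rate one and $e^{-s}Y_v(s)\to\xi_v$. Thus an individual gives birth at a rate equal to its fitness times its degree, and the first $n$ individuals, labelled $1,\ldots,n$ in order of birth, form the Bianconi--Barab\'asi tree. We have
$$D_i(n)=Y_i(H_i)-1,\qquad\text{where }H_i:=F_i(\tau_n-\tau_i).$$
Individuals born after an explosion get no label, but remain part of $\T$. The identity of vertex $i$ is determined by the variables of the vertices $1,\ldots,i-1$. Hence the pairs $(E_i,Y_i)$, $i\ge1$, are independent and identically distributed, and each $\T_i$ is a copy of $\T$ shifted in time.

\begin{lemma}\label{Lem:yule}
Let $Y$ be a Yule process of rate one, $M_s:=e^{-s}Y(s)$ and $\xi:=\lim M_s$. For $u,r>0$,
$$\P\big(\sup_sM_s>u\big)\le2e^{-u/2},\quad \P\big(\inf_sM_s<u\big)\le4u,\quad \E\sup_{s\ge r}(M_s-\xi)^2\le9e^{-r}.$$
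\end{lemma}
\begin{proof}
The martingale $M$ is closed by $\xi$, with $\E e^{\xi/2}=2$ and $\E(\xi-M_r)^2=e^{-r}$. Doob's inequalities give the first and the last bound. If $M$ ever falls below $u$, then by Markov's inequality $\xi\le2u$ with conditional probability at least $1/2$. As $\P(\xi\le2u)\le2u$, the second bound follows.
\end{proof}

\noindent{\bf Definition.}
A vertex $i\le n$ is a \emph{contender} if $E_i\ge\log i-3K$. It is a \emph{hub} if $D_i(n)\ge ne^{-5K}$.

\begin{lemma}\label{Lem:iid}
Almost surely, the following holds for all large $n$.
\begin{enumerate}
\item[(i)] For all $i\le n$ and $s\ge0$ we have $E_i\le\log i+K$ and $Y_i(s)\le y^2e^s$.
\item[(ii)] For every $x\in[2K,y]$ there is $i\le e^x$ with $E_i\ge x-K$ and $Y_i(s)\ge e^s/8$ for all $s$.
\item[(iii)] For every $d\in[0,y]$ at most $y^5e^d$ vertices $i\le n$ satisfy $E_i\ge\log i-d$. In particular, there are at most $e^{4K}$ contenders.
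\item[(iv)] Every contender satisfies $Y_i(s)\ge e^{s-4K}$ for all $s$.
\item[(v)] $\sum_{i\le n}(Y_i(e^{-10K})-1)\le ne^{-9K}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We treat all $n$ with $\lceil y\rceil=m$ together, as they share the value of $K$. Letting $i$ range up to $e^m$ and rounding $x$ and $d$ to integers affects only constants. The expected number of $i\le e^m$ with $E_i\ge\log i-d$ is at most $(m+1)e^d$, for every real $d$. Together with Lemma~\ref{Lem:yule} this shows that (i) and (iv) fail with probability $O(me^{-K})$. By Markov's inequality (iii) fails with probability $O(m^{-3})$, and (v) with probability $O(e^{-K})$. In (ii) each vertex qualifies independently with probability at least $ce^{K-x}$, so (ii) fails with probability at most $m\exp(-ce^K)$. These bounds are summable in $m$, and the Borel--Cantelli lemma applies.
\end{proof}

The next lemma is our version of the feedback used in~\cite{PKM}.

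\begin{lemma}[{\bf Feedback}]\label{Lem:feedback}
Almost surely, for all large $n$, if the tree has at least $e^x$ vertices at a time $t\le\tau_n$ and $x\ge2K$, then
$$g(x-K)\,(\tau_n-t)\le y+3 .$$
\end{lemma}
\begin{proof}
The vertex $i$ in Lemma~\ref{Lem:iid}(ii) is born by time $t$ and has fitness at least $g(x-K)$. It satisfies $e^{H_i}/8\le Y_i(H_i)\le n$.
\end{proof}

For every individual $v\in\T$ we define its \emph{deadline}
$$\rho_v^+:=\tau_v+(y+4K)/F_v .$$

\begin{lemma}\label{Lem:hubs}
Almost surely, the following holds for all large $n$.
\begin{enumerate}
\item[(a)] $\tau_n\le\rho^+_v$ for all $v\in\T$.
\item[(b)] The sum of $D_i(n)$ over all vertices that are not contenders is at most $ne^{-8K}$. The sum over all vertices that are not hubs is at most $2ne^{-K}$.
\item[(c)] Every hub $i$ is a contender and satisfies $H_i\ge y-6K$ and
$$F_i\ge\frac b{y+3}\,g(y-b-11K)\qquad\text{for all }0<b\le y/4 .$$
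\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $i\le n$ is not a contender, so that $d:=\log i-E_i>3K$. By {\bf(A3)} we have $(\log g)'\ge\ell^4/y$ on $[x_*,y]$ for large $n$. Lemma~\ref{Lem:feedback} with $t=\tau_i$ and $x=\log i$ gives, once $K\ge x_*$,
\begin{equation}\label{Eq:slack}
H_i\le(y+3)\,\frac{g(E_i)}{g(\log i-K)}\le(y+3)\exp\big(-(d-2K)\ell^4/y\big)=:\chi(d).
\end{equation}
In particular $H_i\le y+3$. For contenders Lemma~\ref{Lem:iid}(iv) gives $H_i\le y+4K$. For individuals born after $\tau_n$ there is nothing to prove, so (a) follows.
\medskip

The function $d+\chi(d)$ is convex and is at most $y-10K$ both at $d=3K$ and at $d=y/2$. Split the range $3K<d\le y/2$ into intervals of length one. By Lemma~\ref{Lem:iid}(i) and (iii), the vertices in this range have at most $Cy^8e^{y-10K}$ children altogether. If $d>y/2$, then $\chi(d)\le e^{-10K}$, and by Lemma~\ref{Lem:iid}(v) these vertices have at most $ne^{-9K}$ children. This proves the first statement of (b). The second follows because there are at most $e^{4K}$ contenders.
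\medskip

A hub is a contender by (b), and $H_i\ge y-6K$ by Lemma~\ref{Lem:iid}(i). By Lemma~\ref{Lem:iid}(iv) its degree at time $\tau_n-b/F_i$ is at least $e^{y-b-10K}$, and so is the size of the tree. Applying Lemma~\ref{Lem:feedback} at this time completes the proof of (c).
\end{proof}

\begin{remark}\label{Rem:as}
By (b) the vertex $I_n$ is eventually a hub. By (c) with $b=1$ and {\bf(A3)} its fitness tends to infinity. Hence the lead changes infinitely often, and at each change two vertices are tied. Therefore $\liminf\max_iD_i(n)/n\le1/2$ almost surely.
\end{remark}

The last two lemmas of this section concern the ancestry of very fit vertices.

\begin{lemma}\label{Lem:early}
With high probability every contender $j$ with $\log j\ge y/2$ satisfies $s_j>y/4$.
\end{lemma}
\begin{proof}
Call $j$ early if $s_j\le y/4$. For an integer $x\in[y/2,y+1]$ we apply Lemmas~\ref{Lem:iid} and~\ref{Lem:hubs}(b) with $\lfloor e^x\rfloor$ in place of $n$, which replaces $K$ by some $K'\sim K$. Distinguishing whether or not the parent is a contender, we find that whp, for all these $x$, the number of early vertices $j\le e^x$ is at most
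$$e^{x-8K'}+e^{4K'}x^2e^{y/4}\le e^{x-7K}.$$
Whether $j$ is early is decided before $E_j$ is revealed. The expected number of contenders among the first $e^{x-7K}$ early vertices in $(e^{x-1},e^x]$ is therefore at most $e^{1-4K}$. The sum of this bound over $x$ tends to zero.
\end{proof}

\begin{lemma}\label{Lem:elite}
Let $W=W(n)$ satisfy $K\le W=o(y)$. Put $z:=y-W$ and call $v$ \emph{elite} if $E_v>z$. With high probability, the following holds whenever an elite vertex $v\le n$ has an elite ancestor $u$.
\begin{enumerate}
\item[(a)] $F_u(\tau_v-\tau_u)\ge y-4W$.
\item[(b)] If $aW=o(y)$, then the parent of $v$ is elite.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $u\le n$, condition on $u$ being elite with $F_u=f$, and put $\theta:=f(1+1/y)$. For an individual of fitness $F<\theta$, the sum of $e^{-\theta t}$ over the ages $t$ at which it gives birth has mean $F/(\theta-F)$. For $u$ this equals $y$. Moreover,
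$$\eta:=\E\Big[\frac{g(E)}{\theta-g(E)};\,E\le z\Big]\le y\Big(\frac{g(y/2)}{g(z)}+e^{-y/2}\Big)\le2y\exp\Big(-\frac{cy}{1+a}\Big),$$
which tends to zero by {\bf(A3)}. Consider the elite individuals $k$ generations below $u$ that are born by time $\tau_u+h/f$ and have no elite ancestor strictly below $u$. Their expected number is at most
$$e^{h(1+1/y)}\,y\,\eta^{k-1}e^{-z}.$$
The expected number of elite $u\le n$ is $e^W$.
\medskip

For (a) it suffices to consider the first elite vertex after $u$ on the path to $v$. We take $h=y-4W$ and sum over $k\ge1$ and $u$, which gives $O(ye^{-2W})$. For (b) it suffices to consider the last elite ancestor $u$ of $v$. By Lemma~\ref{Lem:hubs}(a) we may take $h=y+4K$. Summing over $k\ge2$ and $u$ gives $O(y^2\exp(6W-cy/(1+a)))$. Both bounds tend to zero.
\end{proof}

\section{The line of successive leaders}\label{Sec:line}

In this section $n\to\infty$ along a sequence on which
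\begin{equation}\label{Eq:small}
c/\ell\le a\le\ell^7 .
\end{equation}
We put $W:=y^{1/10}$ and $z:=y-W$, so that both parts of Lemma~\ref{Lem:elite} apply. Note that $W$ exceeds every power of $\ell$.
\medskip

\noindent{\bf Definition.}
For an elite individual $v$ let
$$\rho_v:=\tau_v+(y-4W)/F_v ,$$
and call $v$ \emph{active} if $\rho_v\le\tau_n$. A \emph{founder} is an elite individual without elite ancestors. Let $v_0$ be the founder that minimises $\rho_v$, and let $v_{k+1}$ be the elite child of $v_k$ that minimises $\rho_v$. We say that $v_k$ \emph{wins clearly} if $\rho^+_{v_k}<\rho_u$ for all other $u$ in the set from which $v_k$ was chosen. Finally, let
$$q_k:=\log\xi_{v_k}+F_{v_k}(\rho_{v_{k+1}}-\tau_{v_k}).$$
Then $e^{q_k}$ approximates the degree of $v_k$ at time $\rho_{v_{k+1}}$.
\medskip

The \emph{pruned tree} is obtained from $\T$ by deleting all descendants of elite individuals. When it has $m$ members its birth rate is at most $2mg(z)$, so it does not explode. Hence all the minima above are attained, almost surely at a unique individual.

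Let $\cF_0$ be generated by the pruned tree with its birth times and fitnesses. Let $\cF_{k+1}$ be generated by $\cF_k$ and the birth times and fitnesses of the children of $v_k$. Then $v_k$ and $E_{v_k}$ are $\cF_k$-measurable, and given $\cF_k$ all the other variables in $\T_{v_k}$ have their original law.

\begin{lemma}\label{Lem:start}
With high probability $E_{v_0}\le y-W/2$.
\end{lemma}
\begin{proof}
Whp the root is not elite. Let $t_1$ and $t_2$ be the times at which the size of the pruned tree reaches $e^{z+W/4}$ and $e^{z+W/3}$. Its members receive independent fitnesses at birth. Hence whp some founder $u$ born by time $t_1$ has $E_u>z+W/5$, while all founders $v$ born by time $t_2$ have $E_v\le z+W/2$. The bound on the birth rate shows that whp $t_2-t_1\ge1/g(z)$. As $g(z+W/5)>yg(z)$, we get $\tau_{v_0}\le\rho_u<t_2$.
\end{proof}

\begin{lemma}\label{Lem:step}
Let $\gamma$ have the Gamma distribution with shape $a$ and scale one, and let $\cE$ be an independent standard exponential variable. On the event that $x:=E_{v_k}\le y+W/2$, the law of $(E_{v_{k+1}},e^{q_k})$ given $\cF_k$ is within total variation distance $Cy^{-1/2}$ of the law of
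$$\Big(x+a\log\frac y\gamma,\ \frac{e^xy^a}{\Gamma(1+a)}\,\cE\Big).$$
\end{lemma}
\begin{proof}
We condition on $\xi:=\xi_{v_k}$ and may assume $|\log\xi|\le\ell$, at a cost of $O(1/y)$. To an elite child with Poisson point $s$ and fitness $g(x')$ we assign
$$q:=\log\xi+s+\tilde w(x'),\qquad \tilde w(x'):=(y-4W)\,g(x)/g(x').$$
The pairs $(q,x')$ form a Poisson process with intensity
\begin{equation}\label{Eq:true}
e^{q-x'-\tilde w(x')}\,\mathbf 1\{x'>z,\ q>\log\xi+\tilde w(x')\}\,dq\,dx',
\end{equation}
and $(q_k,E_{v_{k+1}})$ is its point with the smallest first coordinate. With $w:=ye^{-(x'-x)/a}$ we compare this with the intensity on $\mathbb R^2$ given by
\begin{equation}\label{Eq:ideal}
e^{q-x'-w}\,dq\,dx'=\Gamma(1+a)\,y^{-a}e^{q-x}\,dq\ \frac{w^{a-1}e^{-w}}{\Gamma(a)}\,dw .
\end{equation}
The product form shows that the first point of the second process yields the law in the statement.
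\medskip

Choose $\bar q$ such that $\{q\le\bar q\}$ has mass $K$ under~\eqref{Eq:ideal}. Then $\bar q=x+o(W)$, and this set contains a point with probability $1-e^{-K}$. It suffices to bound the $L^1$-distance of the two intensities on this set, to which there are three contributions.

First, each intensity gives mass at most $e^{\bar q-y-W}\le e^{-W/3}$ to $\{x'>y+W\}$. Second, for $z<x'\le y+W$ we get from~\eqref{Eq:reg} that $|\tilde w/w-1|\le\epsilon$ with $\epsilon=O(W/y+W^2/(ay))=O(y^{-3/4})$. Replacing $w$ by $\tilde w$ in this region costs at most
$$K\big((1-\epsilon)^{-a}-(1+\epsilon)^{-a}\big)=O(y^{-1/2}).$$
Third, if $x'\le y+W$ and the indicator in~\eqref{Eq:true} vanishes, then $w\ge y/4$ or $q\le y/2$. Under~\eqref{Eq:ideal} these points have mass $O(e^{-cy})$.
\end{proof}

The following argument is in the spirit of the isolation lemma~\cite{MVV}. We let $\cF_{-1}$ be trivial.

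\begin{lemma}\label{Lem:clear}
For $k\ge0$, the probability given $\cF_{k-1}$ that $v_k$ does not win clearly is at most $CaW/y+\P(E_{v_k}>3y/2\mid\cF_{k-1})$.
\end{lemma}
\begin{proof}
Condition also on the set from which $v_k$ is chosen and on the birth times of its members. For $v$ in this set the variables $E_v-z$ are independent and standard exponential. For a suitable $\epsilon=CaW/y$ we have
$$\frac{y+4K}{g(x+\epsilon)}\le\frac{y-4W}{g(x)}\qquad\text{for }z\le x\le3y/2 .$$
By lack of memory, $\P(\rho_v^+<t)\ge e^{-\epsilon}\,\P(\rho_v<t,\,E_v\le3y/2)$ for every $t$. We insert $t=\min_{u\ne v}\rho_u$, which is independent of $E_v$, and sum over $v$. On both sides the events are disjoint. Thus $v_k$ wins clearly with probability at least $e^{-\epsilon}\,\P(E_{v_k}\le3y/2)$.
\end{proof}

\noindent{\bf Definition.}
Let $x_0:=E_{v_0}$, and let $(\gamma_k,\cE_k)$, $k\ge0$, be copies of $(\gamma,\cE)$ that are independent of each other and of $x_0$. Put
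\begin{equation}\label{Eq:walk}
x_{k+1}:=x_k+a\log\frac y{\gamma_k},\qquad N_k:=\frac{e^{x_k}y^a}{\Gamma(1+a)}\,\cE_k,\qquad\Sigma_k:=\sum_{j=0}^kN_j ,
\end{equation}
with $\Sigma_{-1}:=0$. We have $\P(\gamma\le u)\le2u^a$ and $\P(\gamma\ge u)\le2^ae^{-u/2}$. Hence whp, for all $k\le W^2$,
\begin{equation}\label{Eq:steps}
\gamma_k\le y^{1/3},\qquad \tfrac12a\ell\le x_{k+1}-x_k\le a\ell+K,\qquad|\log\cE_k|\le K .
\end{equation}

\begin{lemma}\label{Lem:line}
The tree and the sequence~\eqref{Eq:walk} can be coupled so that whp there is $r\ge0$ with the following properties. All hubs are among $v_0,\ldots,v_r$, we have $E_{v_k}=x_k$ for $k\le r$, and, uniformly in $k$,
$$D_{v_k}(n)=(1+o(1))N_k\quad\text{for }k<r,\qquad D_{v_r}(n)\le(1+o(1))N_r .$$
In particular, $\Sigma_{r-1}\le(1+o(1))n$ and $\Sigma_r\ge(1-o(1))n$.
\end{lemma}
\begin{proof}
Let $M$ be the first index with $x_M>y+W/2$. By Lemma~\ref{Lem:start} and~\eqref{Eq:steps}, whp $1\le M\le W^2$ and $N_{M-1}>2n$. We apply Lemmas~\ref{Lem:step}, \ref{Lem:clear} and~\ref{Lem:yule} step by step. The choice of $v_0$ costs probability $o(1)$, each further step costs $O(y^{-1/2})$, and $W^2y^{-1/2}\to0$. This gives a coupling in which whp $v_k$ wins clearly and $E_{v_k}=x_k$ for all $k\le M$, and
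\begin{equation}\label{Eq:conc}
e^{q_k}=N_k,\qquad\sup_{s\ge y/2}\Big|\frac{Y_{v_k}(s)}{\xi_{v_k}e^s}-1\Big|\le\frac1y\qquad\text{for all }k<M .
\end{equation}
We work on this event and assume the conclusions of Lemmas~\ref{Lem:hubs} and~\ref{Lem:elite}.
\medskip

By Lemma~\ref{Lem:hubs}(c) with $b=1$, every hub is elite and active. By Lemma~\ref{Lem:elite}, every active vertex is the end of a path of active vertices that starts at a founder. If $k\le M$ and $u$ is a competitor of $v_k$, then $\rho_u>\rho^+_{v_k}\ge\tau_n$, so $u$ is not active. Every such path therefore follows $v_0,v_1,\ldots$ until it ends or reaches $v_M$.
\medskip

Let $k<M$ and suppose that $v_k$ is active. By~\eqref{Eq:conc},
$$D_{v_k}(n)=(1+o(1))\,N_k\exp\big(F_{v_k}(\tau_n-\rho_{v_{k+1}})\big).$$
As $\tau_n\le\rho^+_{v_{k+1}}$, the exponent is at most $5WF_{v_k}/F_{v_{k+1}}=(5+o(1))W\gamma_k/y=o(1)$. It is nonnegative if $v_{k+1}$ is active. Since $N_{M-1}>2n$, it follows that $v_M$ is not active. So the active vertices are $v_0,\ldots,v_r$ for some $r<M$, and their degrees are as claimed. The last statement follows because, by Lemma~\ref{Lem:hubs}(b), the hubs have $n-o(n)$ children altogether.
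\end{proof}

\section{Proof of Theorem~\ref{Th:main}}\label{Sec:main}

To prove that~\eqref{Eq:crit} is sufficient we treat separately the values of $n$ with $a\le\ell^7$ and those with $a>\ell^7$. We then prove that it is necessary.

\subsection{Small local index}\label{Sec:smallindex}

Suppose that $a\le\ell^7$ and $a\ell\to\infty$. Then Section~\ref{Sec:line} applies.

\begin{lemma}\label{Lem:phase}
There is a random index $\nu$ such that $(y-x_\nu)/(a\ell)$ converges in distribution to a uniform variable on $(0,1)$, and
$$\log\Sigma_{\nu-1}\le x_\nu+o_\P(a\ell),\qquad\log N_\nu=x_\nu+a\ell+o_\P(a\ell).$$
\end{lemma}
\begin{proof}
With $\psi$ the digamma function, the increments of $(x_k)$ have mean $\lambda=a\ell-a\psi(a)$ and variance $\sigma^2=a^2\psi'(a)\in[1,1+a]$. Both $a\psi(a)$ and $\log\Gamma(1+a)$ are $O(1+a\log(2+a))=o(a\ell)$. Hence $\lambda\sim a\ell$ and $R:=\lambda/\sigma\to\infty$, while $\lambda R^4=o(W)$.
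\medskip

Let $k_1$ be the first index with $x_{k_1}>y-\lambda R^4$. By Lemma~\ref{Lem:start}, whp the walk starts below this level. Lorden's inequality~\cite{Lorden} bounds the mean overshoot over any higher level by $(\lambda^2+\sigma^2)/\lambda$, so the overshoot is $O_\P(\lambda)$. Let $k_2:=k_1+\lfloor R^4-R^{3/2}\rfloor$. By Chebyshev's inequality,
$$V:=(y-x_{k_2})/\lambda=R^{3/2}+O_\P(R).$$
The density of $\log\gamma$ is proportional to $\exp(au-e^u)$ and thus log-concave. Given $x_{k_1}$, the variable $V$ therefore has a log-concave density $p$ with standard deviation $(1+o(1))R$. A log-concave density is unimodal and bounded by the reciprocal of its standard deviation. Hence $\sum_{k\in\mathbb Z}p(u+k)\to1$ uniformly in $u$, and the fractional part of $V$ is asymptotically uniform.
\medskip

Put $\nu:=k_2+\lfloor V\rfloor$. By Kolmogorov's inequality,
$$\max_{0\le j\le2R^{3/2}}|x_{k_2+j}-x_{k_2}-j\lambda|=O_\P(\sigma R^{3/4})=o_\P(\lambda).$$
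This proves the first claim and shows that $x_{\nu-1}=x_\nu-\lambda+o_\P(\lambda)$. The index $\nu$ depends only on the walk, which is independent of $(\cE_k)$, and so the formula for $N_\nu$ follows from~\eqref{Eq:walk}. Finally, by~\eqref{Eq:steps}, whp $\nu\le W^2$ and the mean of $\Sigma_{\nu-1}$ given the walk is at most $C\exp(x_{\nu-1}+a\ell)$. Markov's inequality completes the proof.
\end{proof}

As $a\ell\to\infty$, Lemma~\ref{Lem:phase} gives $\Sigma_{\nu-1}/n\to0$ and $\Sigma_\nu/n\to\infty$ in probability. Thus whp $r=\nu$ in Lemma~\ref{Lem:line}, and Lemma~\ref{Lem:hubs}(b) yields
\begin{equation}\label{Eq:miss}
n-D_{v_\nu}(n)\le1+2\Sigma_{\nu-1}+2ne^{-K}=o_\P(n).
\end{equation}
This is the required convergence.

\subsection{Large local index}

Suppose that $a>\ell^7$, and recall that $a\le y/\ell^4$. By Lemma~\ref{Lem:hubs}(b) the required convergence follows from the next lemma.

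\begin{lemma}
With high probability there is at most one hub.
\end{lemma}
\begin{proof}
We show that two hubs force one of two kinds of tie. We then compare the expected number of ties with a quantity that is bounded deterministically. Put $h:=y+4K$.
\medskip

\emph{Properties of hubs.}
By Lemma~\ref{Lem:iid}(i) and Lemma~\ref{Lem:hubs}(c) with $b=a$, there is $c_0>0$ such that whp every hub $j$ has $E_j$ in the interval
$$J:=\big\{x\le y+K\colon g(x)\ge c_0\,a\,g(y+K)/y\big\}.$$
Its length satisfies $|J|=O(a\ell)=o(y)$. Let $J^+$ be the interval obtained by extending $J$ by $\sqrt a$ on both sides. On $J^+$ we have $\alpha(x)\sim a$. Since $\log j\ge E_j-K\ge y/2$, Lemma~\ref{Lem:early} gives $s_j>y/4$.

Suppose that a hub $j$ has an ancestor $u$ with $F_u>F_j/4$. Then both are elite for $W:=|J|+2a$, and Lemma~\ref{Lem:elite}(a) gives
$$H_u\ge y-4W+H_j/4>y+4K ,$$
contradicting Lemma~\ref{Lem:hubs}(a). Call an individual $j\in\T$ other than the root \emph{admissible} if $E_j\in J$, $s_j>y/4$, and all its ancestors have fitness at most $F_j/4$. We have shown that whp all hubs are admissible.
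\medskip

\emph{Two kinds of tie.}
Define
\begin{align*}
A_j&:=F_j\big(\inf\{\rho^+_v\colon v\in\T\setminus\T_j\}-\tau_j\big),\\
B_j&:=F_j\big(\inf\{\rho^+_v\colon v\in\T_j\setminus\{j\},\ E_v\le y+K\}-\tau_j\big).
\end{align*}
An admissible $j$ has an \emph{outer tie} if $|A_j-h|\le10K$. It has an \emph{inner tie} if $A_j>h$ and $|B_j-h|\le10K$.

Let $j\ne j'$ be hubs with $F_j\le F_{j'}$. By Lemma~\ref{Lem:hubs}, both $H_j$ and $H_{j'}$ lie in $[h-10K,h]$, and $A_j,B_j\ge H_j$. Moreover,
$$F_j(\rho^+_{j'}-\tau_j)=H_j+\frac{F_j}{F_{j'}}(h-H_{j'})\le h+10K ,$$
so $\min\{A_j,B_j\}\le h+10K$. Thus $j$ has an outer or an inner tie. It remains to show that the expected number of individuals with a tie tends to zero.
\medskip

\emph{Champions.}
Call an individual $j$ other than the root a \emph{champion} if $E_j\in J^+$, $A_j>h$, and all its ancestors have fitness at most $F_j/2$. The deadline of a champion $j$ is strictly earlier than all deadlines outside $\T_j$. Hence, of two champions one is an ancestor of the other, and their fitnesses differ at least by a factor two. As $\log g$ varies by $O(\ell)$ on $J^+$,
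\begin{equation}\label{Eq:champ}
\text{there are never more than $C\ell$ champions.}
\end{equation}

Let $u_j$ be the parent of $j$. Let $\omega_j$ consist of $\xi_j$, the Poisson points of $j$, and the variables of all descendants of $j$, and denote its law by $Q$. The Mecke equation \cite[Theorem~4.1]{LP}, applied to the marked Poisson process of children of each individual, states that for measurable $\Phi\ge0$,
\begin{multline}\label{Eq:mecke}
\E\sum_{j\ne\mathrm{root}}\Phi(\T\setminus\T_j,u_j,s_j,E_j,\omega_j)\\
=\E\sum_{u\in\T}\xi_u\int Q(d\omega)\int_0^\infty\!\!\int_0^\infty\Phi(\T,u,s,x,\omega)\,e^{s-x}\,ds\,dx .
\end{multline}
On the right an extra child $j$ of $u$, with data $(s,x,\omega)$, is inserted into $\T$. We fix $\T$, $u$ and $\omega$, and compare the weights, under $e^{s-x}\,ds\,dx$, of the sets on which this child has a tie and on which it is a champion. With $m:=\inf_{v\in\T}\rho^+_v$ we have
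$$A_j=g(x)\,(m-\tau_u-s/F_u).$$

\emph{Outer ties.}
Fix $s$ as well. The set of $x$ that give an outer tie has diameter $O(Ka/y)=o(1)$. Suppose that it is not empty, and let $x^*$ be its supremum. Every $x\in[x^*+1,x^*+2]$ gives $A_j\ge(h-10K)(1+c/a)>h$ and makes $j$ a champion. So the weight of outer ties is at most $CKa/y$ times the weight of champions. By~\eqref{Eq:champ} and~\eqref{Eq:mecke}, the expected number of outer ties is $O(\ell Ka/y)=O(1/\ell)$.
\medskip

\emph{Inner ties.}
We can write $B_j=\inf_v\,(s^{(v)}+g(x)\,t_v)$. Here $s^{(v)}$ is the Poisson point of the child of $j$ whose subtree contains $v$, and $t_v$ is the time from the birth of this child to the deadline of $v$. Both depend on $\omega$ only, and $t_v\ge y/g(y+K)$. By the definition of $J$, the derivative $g(x)t_v/\alpha(x)$ of each term is at least $c_0/2$ on $J$. Therefore the set of $x\in J$ with $|B_j-h|\le10K$ does not depend on $s$ and has diameter at most $CK$.

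The condition $A_j>h$ reads $s<s^*(x)$, where
$$s^*(x):=F_u(m-\tau_u)-hF_u/g(x).$$
Put $p(x):=e^{s^*(x)-x}$, and let $S$ be the set of $x$ that give an inner tie for some $s$. The weight of inner ties is at most $CK\sup_{x\in S}p(x)$. Take $x\in S$ and note that $s^*(x)>y/4$ by admissibility. The derivative
$$\beta(x'):=\frac{ds^*}{dx}(x')=\frac{hF_u}{g(x')\,\alpha(x')}$$
equals $\beta(x)(1+O(a^{-1/2}))$ for $|x'-x|\le\sqrt a$, by~\eqref{Eq:reg}. We also have $(\log p)'=\beta-1$.
\begin{itemize}
\item If $\beta(x)\ge1$, then on $[x,x+\sqrt a]$ we have $(\log p)'\ge-Ca^{-1/2}$ and $s^*\ge y/4$.
\item If $\beta(x)<1$, then on $[x-\sqrt a,x]$ we have $(\log p)'\le Ca^{-1/2}$ and $s^*\ge y/4-2\sqrt a$.
\end{itemize}
In both cases we obtain an interval in $J^+$ of length $\sqrt a$ on which $p\ge cp(x)$, $s^*\ge1$ and $g\ge g(x)/2$. Each $x'$ in this interval and each $s\in(0,s^*(x'))$ make $j$ a champion. The weight of champions is thus at least $c\sqrt a\,p(x)$. By~\eqref{Eq:champ} and~\eqref{Eq:mecke}, the expected number of inner ties is $O(\ell K/\sqrt a)=O(\ell^{-1/2})$.
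\end{proof}

\subsection{Necessity of the condition}

Suppose that~\eqref{Eq:crit} fails. By~\eqref{Eq:reg} there are $L<\infty$ and infinitely many $n$ such that $\alpha\le L/\ell$ on $[y,y+2L]$, and hence $g(y+2L)\ge y^2g(y)$. For these $n$ consider the event that some $i\in(n/3,n/2]$ has $E_i>y+2L$, while $E_j\le y$ for all other $j\le n$. Its probability converges to $e^{-2L-1}/6$. We condition on a sequence of fitnesses in this event.
\medskip

By Lemma~\ref{Lem:yule}, with probability at least $1/2$ we have $Y_i(s)\ge e^s/8$ for all $s$. In this case
$$\tau_n-\tau_i\le\frac{y+3}{F_i}\le\frac2{y\,g(y)}=:\delta .$$
Before time $\tau_n$ the vertices other than $i$ give birth at total rate at most $2ng(y)$. Between the times $\tau_i$ and $\min\{\tau_n,\tau_i+\delta\}$ they therefore get at most $4n/y$ children in expectation, and whp fewer than $n/6$. If both events occur, then no vertex other than $i$ has more than $n/2+n/6$ children at time $\tau_n$. As also $D_i(n)\le n-i\le2n/3$, the probability of $\max_jD_j(n)\le2n/3$ stays bounded away from zero along our sequence. This completes the proof of Theorem~\ref{Th:main}.

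\section{Proof of Theorems~\ref{Th:age} and~\ref{Th:crit}}\label{Sec:rest}

\begin{proof}[Proof of Theorem~\ref{Th:age}]
As $a\to\alpha_\infty$, Section~\ref{Sec:smallindex} applies. Whp $I_n=v_\nu$ and $E_{I_n}=x_\nu\ge y-K$. Lemma~\ref{Lem:iid}(i) then gives $\log I_n\ge y-2K$. The expected number of $i\le n$ with $\log i\ge y-2K$ and $E_i>\log i+2\log K$ is $O(1/K)$. Using also $D_{I_n}(n)\le n-I_n$, \eqref{Eq:miss} and Lemma~\ref{Lem:phase}, we get whp
$$x_\nu-2\log K\le\log I_n\le\log\big(n-D_{I_n}(n)\big)\le x_\nu+o_\P(\ell).$$
Since $\max_{i\le n}E_i=y+O_\P(1)$, we also have
$$\log\frac{\max_{i\le n}F_i}{F_{I_n}}=\frac{y-x_\nu}{a}+o_\P(\ell).$$
The theorem now follows from the limit law of $(y-x_\nu)/(a\ell)$ in Lemma~\ref{Lem:phase}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:crit}]
As $a\ell\to L$, condition~\eqref{Eq:small} holds. Put
$$P_k:=\min\{\Sigma_k/n,1\}-\min\{\Sigma_{k-1}/n,1\}.$$
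By Lemma~\ref{Lem:line}, both $\sum_{k<r}|D_{v_k}(n)/n-P_k|$ and $\sum_{k>r}P_k$ tend to zero in probability. The $P_k$ add up to one, and $v_0,\ldots,v_r$ have $n-o(n)$ children, so also $D_{v_r}(n)/n-P_r\to0$. Ranking does not increase the distance of summable sequences. It therefore suffices to find the limit of the ranked $P_k$.
\medskip

The variable $-a\log\gamma$ has density $e^{-u}\exp(-e^{-u/a})/\Gamma(1+a)$. As $a\to0$, the increments of $(x_k)$ converge in total variation to $L$ plus a standard exponential variable. Their means converge to $L+1$ and their variances to one.

Fix $A>0$ and take $A'>A$. By Lorden's inequality the overshoot of the walk over $y-A'$ is tight, uniformly in $A'$. We restart the walk at this passage and let first $n\to\infty$ and then $A'\to\infty$. By the renewal theorem, the overshoot of a renewal process with non-lattice increments of finite mean converges in law to its stationary version~\cite{Asmussen}. Hence the successive values of $x_k-y$ from the first passage over $-A$ onwards converge, in finite-dimensional distributions, to the points $X_k>-A$.
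\medskip

We have $N_k/n=(e^L+o(1))\,e^{x_k-y}\cE_k$, and the factor $e^L$ does not affect the limit law, by stationarity. The number of indices with $x_k>y-A$ that are needed for the partial sums of $N_k/n$ to exceed one is tight. By~\eqref{Eq:steps} and Markov's inequality, the sum of $N_k/n$ over the indices before the first passage is $O_\P(e^{-A})$, uniformly in $A$. Removing these terms changes the sequence $(P_k)$ in norm by at most twice their sum. The same bound holds in the limit object, and letting $A\to\infty$ completes the proof.
\end{proof}

\section{Concluding remarks}\label{Sec:concl}

We have shown that the Bianconi--Barab\'asi tree has a winner-takes-all phase, and located its boundary within the class {\bf(A1)}--{\bf(A3)}. The winner owes its position to the delay caused by preferential attachment. For power-law tails a newcomer must be fitter than the leader by a factor of order $\log n$ in order to replace it. Such a newcomer appears only after the tree has grown by a factor of order $(\log n)^{\alpha_\infty}$, and by then all former leaders are negligible. This answers, for these tails, the analogue of the questions in~\cite{BCDR}. When~\eqref{Eq:crit} fails, a new record can be large enough to overcome the delay. The formal value $L=0$ in Theorem~\ref{Th:crit} corresponds to the record-driven process of~\cite{GL08}.
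\medskip

Our results do not cover bounded fitness or stretched exponential tails, which violate {\bf(A3)}. The power of the logarithm in this assumption comes from our estimates and is unlikely to be optimal. We have also not determined the limit law of the age of the winner for lognormal fitness. Finally, it would be interesting to know whether the criterion~\eqref{Eq:crit} persists for graphs in which every new vertex sends out several edges, where the embedding into a branching process is not directly available.

\begin{thebibliography}{99}

\bibitem{BB1} G.~Bianconi and A.-L.~Barab\'asi. Competition and multiscaling in evolving networks. \emph{Europhys. Lett.} 54 (2001), 436--442.

\bibitem{BB2} G.~Bianconi and A.-L.~Barab\'asi. Bose--Einstein condensation in complex networks. \emph{Phys. Rev. Lett.} 86 (2001), 5632--5635.

\bibitem{BCDR} C.~Borgs, J.~T.~Chayes, C.~Daskalakis and S.~Roch. First to market is not everything: an analysis of preferential attachment with fitness. \emph{Proceedings of STOC 2007}. arXiv:0710.4982.

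\bibitem{DO} S.~Dereich and M.~Ortgiese. Robust analysis of preferential attachment models with fitness. \emph{Combin. Probab. Comput.} 23 (2014). arXiv:1302.3385.

\bibitem{GL10} C.~Godr\`eche and J.~M.~Luck. On leaders and condensates in a growing network. \emph{J. Stat. Mech.} (2010). arXiv:1006.0587.

\bibitem{DMM} S.~Dereich, C.~Mailler and P.~M\"orters. Nonextensive condensation in reinforced branching processes. \emph{Ann. Appl. Probab.} 27 (2017), 2539--2568.

\bibitem{MMS} C.~Mailler, P.~M\"orters and A.~Senkevich. Competing growth processes with random growth rates and random birth times. \emph{Stochastic Process. Appl.} 135 (2021). arXiv:1909.07690.

\bibitem{Iyer} T.~Iyer. On a sufficient condition for explosion in CMJ branching processes and applications to recursive trees. arXiv:2312.14147.

\bibitem{IL} T.~Iyer and B.~Lodewijks. On the structure of genealogical trees associated with explosive Crump--Mode--Jagers branching processes. arXiv:2311.14664.

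\bibitem{FJ} N.~Freeman and J.~Jordan. Extensive condensation in a model of preferential attachment with fitness. \emph{Electron. J. Probab.} 25 (2020), no.~68.

\bibitem{LO} B.~Lodewijks and M.~Ortgiese. A phase transition for preferential attachment models with additive fitness. \emph{Electron. J. Probab.} 25 (2020). arXiv:2002.12863.

\bibitem{GL08} C.~Godr\`eche and J.~M.~Luck. A record-driven growth process. \emph{J. Stat. Mech.} (2008), P11006.

\bibitem{PKM} S.-C.~Park, J.~Krug and P.~M\"orters. Branching with selection and mutation II: Mutant fitness of Gumbel type. arXiv:2502.14774.

\bibitem{AK} K.~B.~Athreya and S.~Karlin. Embedding of urn schemes into continuous time Markov branching processes and related limit theorems. \emph{Ann. Math. Statist.} 39 (1968), 1801--1817.

\bibitem{Kendall} D.~G.~Kendall. Branching processes since 1873. \emph{J. London Math. Soc.} 41 (1966), 385--406.

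\bibitem{MVV} K.~Mulmuley, U.~V.~Vazirani and V.~V.~Vazirani. Matching is as easy as matrix inversion. \emph{Combinatorica} 7 (1987), 105--113.

\bibitem{Lorden} G.~Lorden. On excess over the boundary. \emph{Ann. Math. Statist.} 41 (1970), 520--527.

\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.

\bibitem{Asmussen} S.~Asmussen. \emph{Applied Probability and Queues}. Second edition, Springer, 2003.

\end{thebibliography}
\end{document}
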